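\documentclass[11pt, a4paper, twoside]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pp}{\mathbf{p}}

\begin{document}
\title[Multilinear Bochner--Riesz means on quantum tori]{Multilinear
Bochner--Riesz means on quantum tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $m$-linear Bochner--Riesz means $B_R^{\alpha}$ on an irrational
quantum torus of dimension $n$. For $1\le p_1,\dots,p_m\le 2$ and
$1/p=1/p_1+\dots+1/p_m$, we show that they are uniformly bounded from
$L^{p_1}\times\dots\times L^{p_m}$ into $L^p$ if and only if
$\alpha>n(1/p-m/2)+1/p_2+\dots+1/p_{m-1}$. At the critical index a weak type
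estimate holds when $1<p_1,\dots,p_m<2$. The critical index can be larger than
on the ordinary torus, and for $m\ge3$ it depends on the order of the factors.
\end{abstract}

\maketitle

\allowdisplaybreaks

\section{Introduction}

To sum a product of $m\ge 2$ Fourier series in $n$ variables by the spherical
method, one is led to the multilinear Bochner--Riesz means
\begin{equation}\label{def}
B_R^{\alpha}(f_1,\dots,f_m)=\sum_{l_1,\dots,l_m\in\Z^n}
\Big(1-\frac{|l_1|^2+\dots+|l_m|^2}{R^2}\Big)_+^{\alpha}
\widehat f_1(l_1)U^{l_1}\cdots\widehat f_m(l_m)U^{l_m},
\end{equation}
where $U^l=e^{il\cdot x}$. The basic question is for which $\alpha\ge0$ these
means converge to $f_1\cdots f_m$ in $L^p$ whenever $f_i\in L^{p_i}$ and
$1/p=1/p_1+\dots+1/p_m$. The bilinear case was studied systematically, on
$\R^n$, by Bernicot, Grafakos, Song and Yan \cite{BGSY}. Their bounds were
improved by Jeong, Lee and Vargas \cite{JLV} for $p_1,p_2\ge2$, and by Liu and
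Wang \cite{LW2} for $p<1$. For $1\le p_1,p_2\le2$ the condition
$\alpha>n(1/p-1)$ is sufficient \cite{LW2}, and the same is true on the
Heisenberg group with the homogeneous dimension in place of $n$ \cite{LW1}.
This condition is not necessary: at $(p_1,p_2)=(1,1)$ the critical index is
$n-\frac12$ \cite{BGSY}. For more than two factors we refer to He, Li and Zheng
\cite{HLZ}.

Formula \eqref{def} makes sense without change on the quantum torus
$\T^n_\theta$, where the unitaries $U^l$ commute only up to phases. Chen, Xu and
Yin \cite{CXY} developed the theory of Fourier series in this setting, including
the linear Bochner--Riesz means, and Lai \cite{Lai} obtained the sharp linear
result for $n=2$. Multilinear multipliers on noncommutative $L^p$ spaces are
studied, for instance, in \cite{CKV, DLMV}. To our knowledge the critical index
of the means \eqref{def} on $\T^n_\theta$ has not been determined. We determine
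it for every $n\ge2$, every $m\ge2$, every irrational $\theta$ and all
$1\le p_1,\dots,p_m\le2$. It is
\begin{equation}\label{index}
\alpha(\pp)=n\Big(\frac1p-\frac m2\Big)+\sum_{i=2}^{m-1}\frac1{p_i},
\qquad \pp=(p_1,\dots,p_m).
\end{equation}
Exponents $p_i>2$ are not treated here.

The noncommutative problem differs from the classical one in three respects.
First, the size of the kernel gives no upper bound. On the ordinary torus the
decay of the kernel settles all exponents as soon as $\alpha>(mn-1)/2$. On an
irrational quantum torus this is false, since
$\alpha(1,\dots,1)=mn/2+m-2$. What matters there is the distribution of the
singular values of the kernel, viewed as a matrix in its first and last
variables. Second, the range $p<1$ cannot be reached as in \cite{LW1}, where an
$L^1$ estimate is combined with H\"older's inequality on balls. For matrix valued
functions that step costs a power of the size of the matrices. We write the means
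instead as the product of a row, $m-2$ diagonal matrices and a column. Third,
the factors do not play the same role, as this product already suggests. For
example $\alpha(1,2,2)=(n+1)/2$, while $\alpha(2,1,2)=(n+2)/2$.

Some of the ingredients are known. The separation of variables in the multiplier
by a Fourier series comes from \cite{BGSY, LW1}, and the reduction of bilinear
means to square functions is a main tool of \cite{JLV}. The passage from an
irrational torus to matrix valued functions adapts an idea of Ricard \cite{Ric},
who treated linear multipliers. In the single case $m=2$, $p_1=p_2=2$, where
$\alpha(\pp)=0$, the failure of the strong estimate at the critical index occurs
already for scalar functions \cite{Ball}.

Section 2 collects the facts we need about quantum tori and ends with the Main
Theorem. Section 3 contains the estimate for the singular values of the kernel.
Boundedness above the critical index is proved in Section 4, together with a
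sharp multiplier theorem of H\"ormander type. Section 5 deals with the critical
index and smaller indices. The transference result used there is proved in the
Appendix.

\section{Preliminaries}

We begin with noncommutative $L^q$ spaces; see \cite{FK, PX}. Let $\mathcal N$
be a von Neumann algebra with a finite normal faithful trace $\tau$. For
$0<q<\infty$, $L^q(\mathcal N)$ is the completion of $\mathcal N$ for
$\|f\|_q=\tau(|f|^q)^{1/q}$, where $|f|=(f^*f)^{1/2}$. Put
\[
d_t(f)=\tau\big(1_{(t,\infty)}(|f|)\big),\qquad
\|f\|_{q,\infty}=\sup_{t>0}\,t\,d_t(f)^{1/q}.
\]
We use the following standard facts. If $1/q=1/q_1+1/q_2$, then
\begin{equation}\label{holder}
\|fg\|_q\le\|f\|_{q_1}\|g\|_{q_2},\qquad
\|fg\|_{q,\infty}\le 2^{1/q}\|f\|_{q_1,\infty}\|g\|_{q_2,\infty}.
\end{equation}
Multiplication by a contraction increases none of these quantities. We have
$d_{2t}(f+g)\le d_t(f)+d_t(g)$, and
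$\|f+g\|_q^q\le\|f\|_q^q+\|g\|_q^q$ when $q\le1$. The Riesz--Thorin theorem
holds for $1\le q\le 2$. The matrix algebra $M_N$ carries its usual trace, and its
matrix units are denoted by $E_{jl}$. Its $L^q$ space is the Schatten class
$S^q_N$, with $\|A\|_{S^q}^q=\sum_k s_k(A)^q$, where
$s_1(A)\ge s_2(A)\ge\cdots$ are the singular values. Recall that
\begin{equation}\label{sing}
s_k(XAY)\le\|X\|\,s_k(A)\,\|Y\|.
\end{equation}
In particular, passing to a submatrix does not increase singular values.

Let $n\ge2$ and let $\theta$ be a real antisymmetric $n\times n$ matrix. The
quantum torus $L^\infty(\T^n_\theta)$ is the von Neumann algebra generated by
unitaries $U^l$, $l\in\Z^n$, with
\[
U^lU^{l'}=e^{\pi i\,l\cdot\theta l'}\,U^{l+l'},
\]
and equipped with the trace given by $\tau(U^0)=1$ and $\tau(U^l)=0$ for
$l\ne0$ (cf. \cite{CXY}). We call $\theta$ \emph{irrational} if at least one of
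its entries is irrational. The Fourier coefficients of $f\in L^1(\T^n_\theta)$
are $\widehat f(l)=\tau(U^{-l}f)$. The $U^l$ form an orthonormal basis of $L^2$.
Their finite linear combinations, which we call polynomials, are dense in every
$L^q$, $q<\infty$. The translations
\[
\sigma_yU^l=e^{il\cdot y}U^l,\qquad y\in\R^n,
\]
are trace preserving automorphisms, hence isometries of every $L^q$. The means
$B_R^\alpha$ are defined by the finite sum \eqref{def}, with $t_+^0=1$ for $t>0$
and $t_+^0=0$ otherwise.

We shall also need the Euclidean counterpart. Write
$\widehat f(\xi)=\int_{\R^n}f(x)e^{-ix\cdot\xi}dx$. For Schwartz functions
$f_i:\R^n\to M_N$ let
\begin{equation}\label{euclid}
B^\alpha(f_1,\dots,f_m)(x)=\int_{\R^{mn}}K^\alpha(x-y_1,\dots,x-y_m)
f_1(y_1)\cdots f_m(y_m)\,dy_1\cdots dy_m,
\end{equation}
where $K^\alpha$ is the inverse Fourier transform of $(1-|\xi|^2)_+^\alpha$ on
$\R^{mn}$. Here $\|f\|_q$ means the norm of $L^q(\R^n;S^q_N)$.

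From now on $m\ge2$, $1\le p_1,\dots,p_m\le2$ and $1/p=1/p_1+\dots+1/p_m$, so
that $p\le1$. We fix $\chi\in C_c^\infty(\R^n)$ with $0\le\chi\le1$, $\chi=1$
for $|\xi|\le1$ and $\chi=0$ for $|\xi|\ge2$. Constants $c,C$ may depend on $n$,
$m$, the exponents and the order of smoothness, but not on $R$, $N$ or $\theta$.

We can now state all our results on the means \eqref{def}.

\medskip
\noindent\textbf{Main Theorem}. \textit{Let $n,m\ge2$, $1\le p_1,\dots,p_m\le2$,
$1/p=1/p_1+\dots+1/p_m$, and let $\alpha(\pp)$ be given by \eqref{index}.}

\textit{(1) If $\alpha>\alpha(\pp)$, then for every $\theta$ the means
$B_R^\alpha$ are bounded from
$L^{p_1}(\T^n_\theta)\times\dots\times L^{p_m}(\T^n_\theta)$ into
$L^p(\T^n_\theta)$ uniformly in $R>0$, and $B_R^\alpha(f_1,\dots,f_m)$ converges
to $f_1\cdots f_m$ in $L^p$ as $R\to\infty$.}

\textit{(2) If $\alpha=\alpha(\pp)$ and $1<p_1,\dots,p_m<2$, then for every
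$\theta$ the means are bounded from the same product into
$L^{p,\infty}(\T^n_\theta)$ uniformly in $R>0$.}

\textit{(3) If $0\le\alpha\le\alpha(\pp)$ and $\theta$ is irrational, then there
are $f_i\in L^{p_i}(\T^n_\theta)$ such that}
\[
\limsup_{R\to\infty}\|B_R^\alpha(f_1,\dots,f_m)\|_p=\infty .
\]

\section{Singular value estimate for the kernel}

The kernel $K^\alpha$ is radial on $\R^{mn}$, say $K^\alpha(y)=\kappa(|y|)$, and
$\kappa(\rho)$ is a positive multiple of
$\rho^{-mn/2-\alpha}J_{mn/2+\alpha}(\rho)$. By the asymptotics of Bessel
functions (see \cite[Chapter IV]{SW}), there is $c_\alpha>0$ such that
\begin{equation}\label{bessel}
\kappa(\rho)=c_\alpha\,\rho^{-\beta}\cos\Big(\rho-\frac{\pi\beta}2\Big)
+O(\rho^{-\beta-1}),\quad \rho\ge1,\qquad \beta=\frac{mn+1}2+\alpha .
\end{equation}
We sample the kernel at $R$ points in its first variable and $R$ points in its
last one. The entries of the resulting matrix are $O(R^{-\beta})$, and we show
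that a fixed proportion of its singular values are larger than this by a factor
$R^{1/2}$.

\begin{theorem}\label{kernel}
Let $\alpha\ge0$. There are $c_0>0$ and $R_0$ with the following property. If
$R\ge R_0$ is an integer, $R\le a\le3R$ and $0\le b\le mR^2$, then the matrix
\[
A=\Big[\kappa\Big(\sqrt{(a+j)^2+(a+l)^2+b}\,\Big)\Big]_{1\le j,l\le R}
\]
satisfies $s_k(A)\ge c_0R^{\frac12-\beta}$ for $1\le k\le c_0R$.
\end{theorem}

\begin{proof}
Put $a'=a/R$, $b'=b/R^2$ and
\[
\Phi(u,v)=\sqrt{(a'+u)^2+(a'+v)^2+b'},\qquad -\tfrac12\le u,v\le2,
\]
so that $A_{jl}=\kappa(R\Phi(j/R,l/R))$. Uniformly in $a'$ and $b'$, we have
$\Phi\ge\frac12$, the function $\Phi$ and each of its derivatives are bounded,
and
\begin{equation}\label{phase}
c\le\partial_v\Phi\le1,\qquad
\partial_u\partial_v\Phi=-\frac{(a'+u)(a'+v)}{\Phi^3}\le-c .
\end{equation}

We first bound the operator norm, by a discrete form of the usual $TT^*$
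argument for oscillatory integrals. Let
$G_{jl}=\Phi(j/R,l/R)^{-\beta}e^{iR\Phi(j/R,l/R)}$, and choose
$\eta\in C_c^\infty(-\frac12,2)$ with $\eta\ge1_{[0,1]}$. For
$z\in\mathbb C^R$,
\[
\sum_{l=1}^R\Big|\sum_{j=1}^Rz_jG_{jl}\Big|^2\le
\sum_{j,j'=1}^Rz_j\overline{z_{j'}}\,H_{jj'},\qquad
H_{jj'}=\sum_{l\in\Z}\eta(l/R)G_{jl}\overline{G_{j'l}} .
\]
Clearly $|H_{jj}|\le CR$. For $j\ne j'$ set
\[
g(v)=\eta(v)\big(\Phi(j/R,v)\Phi(j'/R,v)\big)^{-\beta},\qquad
\Psi(v)=\frac{R\big(\Phi(j/R,v)-\Phi(j'/R,v)\big)}{j-j'} .
\]
The function $\Psi$ is an average of $\partial_u\Phi(u,\cdot)$ over $u$. Thus the
derivatives of $g$ and $\Psi$ are uniformly bounded, and \eqref{phase} gives
$|\Psi'|\ge c$ and $|(j-j')\Psi'|\le R$. By the Poisson summation formula,
\[
H_{jj'}=R\sum_{h\in\Z}\int g(v)\,e^{i((j-j')\Psi(v)-2\pi Rhv)}\,dv .
\]
We integrate by parts twice. For $h=0$ the integral is $O(|j-j'|^{-2})$. For
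$h\ne0$ the first derivative of the phase has modulus at least $R|h|$ and the
higher ones are $O(R)$, so the integral is $O(R^{-2}h^{-2})$. As $|j-j'|<R$, we
get $|H_{jj'}|\le CR(1+|j-j'|)^{-2}$. By Schur's test, the matrix
$G=[G_{jl}]_{1\le j,l\le R}$ has norm at most $CR^{1/2}$. According to
\eqref{bessel}, $R^\beta A$ is a fixed linear combination of $G$ and its complex
conjugate, plus an $R\times R$ matrix with entries $O(R^{-1})$. Hence
\begin{equation}\label{opnorm}
\|A\|\le C_1R^{\frac12-\beta}.
\end{equation}

Next we bound the Hilbert--Schmidt norm from below. When $l$ increases by one,
$R\Phi(j/R,l/R)$ increases by an amount in $[c,1]$. Moreover
$\cos^2t+\cos^2(t+\delta)\ge1-\cos c$ for all $t\in\R$ and $\delta\in[c,1]$.
Grouping the entries of each row in consecutive pairs, we obtain from
\eqref{bessel} that for large $R$
\begin{equation}\label{hs}
\sum_{k=1}^Rs_k(A)^2=\sum_{j,l}|A_{jl}|^2\ge c_1R^{2-2\beta}.
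\end{equation}

If $s_k(A)<c_0R^{1/2-\beta}$ for some $k\le c_0R$, then by \eqref{opnorm} the
left side of \eqref{hs} is at most $(c_0C_1^2+c_0^2)R^{2-2\beta}$. This is
impossible once $c_0$ is small enough.
\end{proof}

\section{Boundedness of $B_R^\alpha$ for $\alpha>\alpha(\pp)$}

In this section $\theta$ and $R>0$ are arbitrary. Let $T=4m+2$. For $k\in\Z$
define
\[
w_k(\xi)=\chi(\xi)e^{2\pi ik|\xi|^2/T},\qquad
W_kf=\sum_{l\in\Z^n}w_k(l/R)\widehat f(l)U^l .
\]
Put $I_0=\{k\in\Z:|k|\le1\}$ and $I_j=\{k\in\Z:2^{j-1}<|k|\le2^j\}$ for $j\ge1$.
Matrices are indexed by a sufficiently large finite interval of $\Z$ containing
$0$, and the tensor product of a matrix algebra with $L^\infty(\T^n_\theta)$ has
the product trace.

\begin{lemma}\label{rows}
Let $1\le q\le2$, $j\ge0$, and let $a=(a_k)_{k\in I_j}$ be scalars. Then
\begin{align}
\Big\|\sum_{k\in I_j}a_kE_{0k}\otimes W_kf\Big\|_q+
\Big\|\sum_{k\in I_j}a_kE_{k0}\otimes W_kf\Big\|_q
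&\le C2^{jn(\frac1q-\frac12)}\|a\|_{\ell^2}\|f\|_q,\label{row}\\
\Big\|\sum_{k\in I_j}a_kE_{kk}\otimes W_kf\Big\|_q
&\le C2^{jn(\frac1q-\frac12)}\|a\|_{\ell^q}\|f\|_q.\label{diag}
\end{align}
\end{lemma}

\begin{proof}
Let $u_k$ be the inverse Fourier transform of $w_k$. Then
\[
W_kf=\int_{\R^n}u_k(y)\,\sigma_{-y/R}f\,dy .
\]
For $k\in I_j$ the derivatives of order $h$ of $w_k$ are $O(2^{jh})$, so
Plancherel's theorem gives
\[
\int_{\R^n}|u_k(y)|^2(1+2^{-j}|y|)^{2n}\,dy\le C .
\]
The trace norm of a row matrix is its Euclidean length. Therefore, by the
triangle inequality and the Cauchy--Schwarz inequality,
\begin{align*}
\Big\|\sum_ka_kE_{0k}\otimes W_kf\Big\|_1
&\le\|f\|_1\int_{\R^n}\Big(\sum_k|a_ku_k(y)|^2\Big)^{\frac12}dy\\
&\le C\|a\|_{\ell^2}\|f\|_1
\Big(\int_{\R^n}(1+2^{-j}|y|)^{-2n}dy\Big)^{\frac12}
\le C2^{\frac{jn}2}\|a\|_{\ell^2}\|f\|_1 .
\end{align*}
The square of the $L^2$ norm of the same row is
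$\sum_k|a_k|^2\|W_kf\|_2^2\le\|a\|_{\ell^2}^2\|f\|_2^2$. Interpolation gives the
bound for rows, and columns are handled identically. In particular
$\|W_kf\|_q\le C2^{jn(1/q-1/2)}\|f\|_q$ for $k\in I_j$. This implies
\eqref{diag}, whose left side equals $(\sum_k|a_k|^q\|W_kf\|_q^q)^{1/q}$.
\end{proof}

We prove the upper bound for a general radial symbol. For a function $F$ on $\R$
supported in $[-1,1]$, let $B_R^F$ be given by \eqref{def} with the multiplier
$F(R^{-2}(|l_1|^2+\dots+|l_m|^2))$. Set
\[
c_k(F)=\frac1T\int_\R F(t)e^{-2\pi ikt/T}\,dt,\qquad
\gamma=n\Big(\frac1p-\frac m2\Big),\qquad
\frac1r=1+\sum_{i=2}^{m-1}\frac1{p_i}.
\]
Thus $\gamma\ge0$, $r\le1$ and $\gamma+1/r=1+\alpha(\pp)$.

\begin{theorem}\label{upper}
If $F$ is continuous and supported in $[-1,1]$, then
\[
\|B_R^F(f_1,\dots,f_m)\|_p\le
C\Big(\sum_{j\ge0}2^{j\gamma p}\|(c_k(F))\|_{\ell^r(I_j)}^p\Big)^{\frac1p}
\prod_{i=1}^m\|f_i\|_{p_i}.
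\]
\end{theorem}

\begin{proof}
Write $c_k=c_k(F)$. We may assume that the sum over $j$ is finite, and then
$\sum_k|c_k|<\infty$. The $T$-periodization of $F$ agrees with $F$ on $[0,4m]$,
so $F(t)=\sum_kc_ke^{2\pi ikt/T}$ there. It follows that
\[
F(|\xi_1|^2+\dots+|\xi_m|^2)=\sum_{k\in\Z}c_k\,w_k(\xi_1)\cdots w_k(\xi_m).
\]
Indeed, both sides vanish if some $|\xi_i|>2$. Otherwise the right side is the
left side times $\prod_i\chi(\xi_i)$, and this product equals $1$ wherever the
left side is not zero. Consequently
\begin{equation}\label{series}
B_R^F(f_1,\dots,f_m)=\sum_{j\ge0}Y_j,\qquad
Y_j=\sum_{k\in I_j}c_k\,(W_kf_1)\cdots(W_kf_m).
\end{equation}
The series converges absolutely in a finite dimensional space of polynomials.

Fix $j$. Let $q_1=q_m=2$ and $q_i=p_i$ for $1<i<m$, so that
$\sum_i1/q_i=1/r$. Factor $c_k=a_k^{(1)}\cdots a_k^{(m)}$ with
$|a_k^{(i)}|=|c_k|^{r/q_i}$. Then
$\prod_i\|a^{(i)}\|_{\ell^{q_i}(I_j)}=\|c\|_{\ell^r(I_j)}$. Define
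\begin{equation}\label{units}
E_k^{(1)}=E_{0k},\qquad E_k^{(i)}=E_{kk}\quad(1<i<m),\qquad E_k^{(m)}=E_{k0},
\end{equation}
and $X_i=\sum_{k\in I_j}a_k^{(i)}E_k^{(i)}\otimes W_kf_i$. Matrix multiplication
gives
\[
X_1X_2\cdots X_m=E_{00}\otimes Y_j .
\]
By \eqref{holder} and Lemma \ref{rows},
\[
\|Y_j\|_p\le\prod_{i=1}^m\|X_i\|_{p_i}\le
C2^{j\gamma}\|c\|_{\ell^r(I_j)}\prod_{i=1}^m\|f_i\|_{p_i}.
\]
Since $p\le1$, it remains to add up the $p$-th powers.
\end{proof}

Choose $\psi\in C^\infty(\R)$ with $\psi=0$ on $(-\infty,-\frac12]$ and $\psi=1$
on $[0,\infty)$, and put $F_\alpha(t)=\psi(t)(1-t)_+^\alpha$. Then
$B_R^\alpha=B_R^{F_\alpha}$. The only singularity of $F_\alpha$ is the one at
$t=1$, so its Fourier transform is $O((1+|\xi|)^{-1-\alpha})$. In particular
\begin{equation}\label{coef}
|c_k(F_\alpha)|\le C2^{-j(1+\alpha)},\qquad k\in I_j .
\end{equation}

\begin{corollary}\label{cor}
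If $\alpha>\alpha(\pp)$, then part (1) of the Main Theorem holds. More
generally, if $s>\alpha(\pp)+\frac12$ and $F\in H^s(\R)$ is continuous and
supported in $[-1,1]$, then
\[
\sup_{R>0}\|B_R^F(f_1,\dots,f_m)\|_p\le C\|F\|_{H^s}\prod_{i=1}^m\|f_i\|_{p_i}.
\]
\end{corollary}

\begin{proof}
By \eqref{coef},
$2^{j\gamma}\|(c_k(F_\alpha))\|_{\ell^r(I_j)}\le C2^{j(\alpha(\pp)-\alpha)}$,
so Theorem \ref{upper} gives the uniform bound for $B_R^\alpha$. Convergence to
$f_1\cdots f_m$ is evident for polynomials, and extends by density and
\eqref{holder}. For general $F$ we have
$\|(c_k(F))\|_{\ell^2(I_j)}\le C2^{-js}\|F\|_{H^s}$. H\"older's inequality then
yields
$2^{j\gamma}\|(c_k(F))\|_{\ell^r(I_j)}\le
C2^{j(\alpha(\pp)+\frac12-s)}\|F\|_{H^s}$.
\end{proof}

Note that $F_\alpha\in H^s$ for $s<\alpha+\frac12$. Hence part (3) of the Main
Theorem will show that, for irrational $\theta$, the order $\alpha(\pp)+\frac12$
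in Corollary \ref{cor} cannot be lowered.

\section{Behaviour of $B_R^\alpha$ for $\alpha\le\alpha(\pp)$}

We now prove parts (2) and (3) of the Main Theorem.

\subsection{Weak type at the critical index}

\begin{theorem}\label{weak}
Let $1<p_1,\dots,p_m<2$ and $\alpha=\alpha(\pp)$. Then for all $\theta$ and $R$,
\[
\|B_R^\alpha(f_1,\dots,f_m)\|_{p,\infty}\le C\prod_{i=1}^m\|f_i\|_{p_i}.
\]
\end{theorem}

\begin{proof}
We use the notation of Section 4, but place all the blocks $I_j$ in a single
matrix. Let $\nu_1=\nu_m=n$, let $\nu_i=n+1$ for $1<i<m$, and put
\[
\delta_i=\frac12+\nu_i\Big(\frac1{p_i}-\frac12\Big),\qquad\text{so that}\qquad
\delta_1+\dots+\delta_m=1+\alpha .
\]
Fix $J\ge0$. With the matrix units \eqref{units}, define
\[
X_i=\sum_{j=0}^J2^{-j\delta_i}\sum_{k\in I_j}E_k^{(i)}\otimes W_kf_i,\qquad
D=\sum_{j=0}^J\sum_{k\in I_j}2^{j(1+\alpha)}c_k(F_\alpha)E_{kk}\otimes1 .
\]
Then $\|D\|\le C$ by \eqref{coef}, and
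$X_1DX_2\cdots X_m=E_{00}\otimes\sum_{j\le J}Y_j$. Since $\alpha>0$, the
expansion \eqref{series} is valid for $F_\alpha$. In view of \eqref{holder}, it
suffices to prove that
\begin{equation}\label{weakrow}
\|X_i\|_{p_i,\infty}\le C\|f_i\|_{p_i}
\end{equation}
with $C$ independent of $J$.

Fix $i$ and $t>0$, and abbreviate $q=p_i$, $f=f_i$, $\nu=\nu_i$. As in the proof
of the Marcinkiewicz theorem we cut $f$ into two parts, here at a height which
depends on $j$. Let $h_j=2^{j\nu/q}$ and
\[
f_j'=f\,1_{(th_j,\infty)}(|f|),\qquad f_j''=f-f_j' .
\]
Write $X_i=X'+X''$, where $X'$ and $X''$ are obtained by using $f_j'$ and $f_j''$
in place of $f$ in the $j$-th block. By Lemma \ref{rows} for the exponent $1$,
\[
\|X'\|_1\le C\sum_{j\ge0}2^{j(\frac{\nu+1}2-\delta_i)}\|f_j'\|_1
=C\sum_{j\ge0}h_j^{q-1}\,\tau\big(|f|1_{(th_j,\infty)}(|f|)\big)
\le Ct^{1-q}\|f\|_q^q .
\]
The last step uses $\sum_{j:\,th_j<u}h_j^{q-1}\le C(u/t)^{q-1}$ for $u>0$, which
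holds because $q>1$. Distinct matrix units are orthogonal, so
\[
\|X''\|_2^2\le C\sum_{j\ge0}2^{j(1-2\delta_i)}\|f_j''\|_2^2
=C\sum_{j\ge0}h_j^{q-2}\,\tau\big(|f|^21_{[0,th_j]}(|f|)\big)
\le Ct^{2-q}\|f\|_q^q .
\]
Here we used $\sum_{j:\,th_j\ge u}h_j^{q-2}\le C(u/t)^{q-2}$, which holds because
$q<2$. Chebyshev's inequality now gives
\[
d_{2t}(X_i)\le t^{-1}\|X'\|_1+t^{-2}\|X''\|_2^2\le Ct^{-q}\|f\|_q^q,
\]
and this is \eqref{weakrow}.
\end{proof}

\subsection{Failure of the strong type}

We start with matrix valued functions on $\R^n$.

\begin{theorem}\label{lower}
Let $0\le\alpha\le\alpha(\pp)$. There is no constant $C$ such that
\begin{equation}\label{matrix}
\|B^\alpha(f_1,\dots,f_m)\|_p\le C\prod_{i=1}^m\|f_i\|_{p_i}
\end{equation}
for all $N$ and all Schwartz functions $f_i:\R^n\to M_N$ with compactly supported
Fourier transforms.
\end{theorem}

\begin{proof}
Let $\phi$ be the inverse Fourier transform of $\chi$, let $e_1=(1,0,\dots,0)$,
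and write $x=(x_1,x')$. Given positive numbers $\lambda_j$ and $\mu_l$, take
\[
f_1(x)=\sum_{j=1}^N\lambda_j\phi(x-je_1)E_{j1},\qquad
f_m(x)=\sum_{l=1}^N\mu_l\phi(x-le_1)E_{1l},
\]
and $f_i=\phi E_{11}$ for $1<i<m$. The matrix $f_1(x)$ is a column and $p_1\le2$,
so
\[
\|f_1\|_{p_1}^{p_1}=\int_{\R^n}\Big(\sum_j|\lambda_j\phi(x-je_1)|^2\Big)^{p_1/2}dx
\le C\sum_j\lambda_j^{p_1}.
\]
The same applies to the row $f_m$. Thus
\begin{equation}\label{inputs}
\prod_{i=1}^m\|f_i\|_{p_i}\le C\|\lambda\|_{\ell^{p_1}}\|\mu\|_{\ell^{p_m}}.
\end{equation}
Put $P=B^\alpha(f_1,\dots,f_m)$. Since $\chi=1$ on the unit ball, convolution
with $\phi$ in any one variable leaves $K^\alpha$ unchanged. Hence
\begin{equation}\label{output}
P(x)_{jl}=\lambda_j\mu_l\,
\kappa\Big(\sqrt{(j-x_1)^2+(l-x_1)^2+b(x)}\,\Big),
\end{equation}
where $b(x)=2|x'|^2+(m-2)|x|^2$. Let $N$ be a large power of $2$. Below, $R$
runs over the powers of $2$ with $\max(R_0,4/c_0)\le R\le N/4$, where $c_0$ and
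$R_0$ come from Theorem \ref{kernel}. There are at least $c\log N$ such values.

\emph{The case $m=2$.} Take $\lambda_j=\mu_l=1$. Suppose that $0\le x_1\le N/2$
and $|x'|\le R$. Consider the submatrix of $P(x)$ on the indices
\[
\lceil x_1\rceil+R<j,l\le\lceil x_1\rceil+2R .
\]
By \eqref{output} it is the matrix of Theorem \ref{kernel} with
$a=R+\lceil x_1\rceil-x_1$ and $b=2|x'|^2$. So \eqref{sing} gives
$s_k(P(x))\ge c_0R^{1/2-\beta}$ for $c_0R/2<k\le c_0R$. These ranges of $k$ are
disjoint for different $R$, and each contains at least $c_0R/4$ integers. As
$\beta=n+\frac12+\alpha$, we obtain
\[
\|P\|_p^p\ge c\sum_RNR^{n-1}\cdot R\cdot R^{p(\frac12-\beta)}
=cN\sum_RR^{p(\alpha(\pp)-\alpha)}\ge cN\log N .
\]
The right side of \eqref{inputs} is $CN^{1/p}$, so \eqref{matrix} fails as
$N\to\infty$.

\emph{The case $m\ge3$.} Take $\lambda_j=j^{-1/p_1}$ and $\mu_l=l^{-1/p_m}$.
Suppose that $R/2<|x|\le R$. The submatrix of $P(x)$ on the indices
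$2R<j,l\le3R$ has the form $D_1AD_2$. Here $A$ is the matrix of Theorem
\ref{kernel} with $a=2R-x_1$ and $b=b(x)\le mR^2$, and $D_1,D_2$ are diagonal
with $\|D_1^{-1}\|\le(3R)^{1/p_1}$ and $\|D_2^{-1}\|\le(3R)^{1/p_m}$. By
\eqref{sing},
\[
s_k(P(x))\ge cR^{\frac12-\beta-\frac1{p_1}-\frac1{p_m}},\qquad1\le k\le c_0R .
\]
The annuli $R/2<|x|\le R$ are disjoint. Therefore
\[
\|P\|_p^p\ge c\sum_RR^{n+1}R^{p(\frac12-\beta-\frac1{p_1}-\frac1{p_m})}
=c\sum_RR^{p(\alpha(\pp)-\alpha)}\ge c\log N .
\]
The right side of \eqref{inputs} is at most $C(\log N)^{1/p_1+1/p_m}$. Since
$1/p_1+1/p_m<1/p$, the inequality \eqref{matrix} fails in this case too.
\end{proof}

\begin{proof}[Proof of part (3) of the Main Theorem]
Suppose that the upper limit is finite for all $(f_1,\dots,f_m)$ in the Banach
space $\prod_iL^{p_i}(\T^n_\theta)$. Bounded values of $R$ involve only finitely
many Fourier coefficients, so the closed sets
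\[
\Big\{(f_1,\dots,f_m):\sup_{R>0}\|B_R^\alpha(f_1,\dots,f_m)\|_p\le M\Big\},
\qquad M=1,2,\dots,
\]
cover this space. By Baire's theorem one of them contains a ball, with centre
$(g_1,\dots,g_m)$ say. The identity
\[
B_R^\alpha(f_1,\dots,f_m)=\sum_{\epsilon\in\{0,1\}^m}(-1)^{m-\sum_i\epsilon_i}
B_R^\alpha(g_1+\epsilon_1f_1,\dots,g_m+\epsilon_mf_m)
\]
then shows that the operators $B_R^\alpha$ are uniformly bounded. By Theorem
\ref{transfer} below, \eqref{matrix} holds. This contradicts Theorem \ref{lower}.
\end{proof}

\section*{Appendix: transference}

We show that an irrational quantum torus imitates matrix valued functions at high
frequencies. For linear multipliers this phenomenon is due to Ricard \cite{Ric}.
The argument below uses only convergence of moments, so it applies to $p<1$.

\begin{theorem}\label{transfer}
Let $\theta$ be irrational and $\alpha\ge0$. Suppose that
\[
\|B_R^\alpha(f_1,\dots,f_m)\|_p\le C_0\prod_{i=1}^m\|f_i\|_{p_i}
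\]
for all $R>0$ and all polynomials $f_i$ on $\T^n_\theta$. Then \eqref{matrix}
holds with the constant $C_0$.
\end{theorem}

\begin{proof}
Fix $N$. Let $\Theta$ be the antisymmetric $(n+2)\times(n+2)$ matrix whose only
nonzero entries are $\Theta_{n+1,n+2}=-\Theta_{n+2,n+1}=1/N$. Denote the
unitaries generating $L^\infty(\T^{n+2}_\Theta)$ by $Z^t$, where
$t=(t',t'')\in\Z^n\times\Z^2$.

\emph{Step 1. Choice of frequencies.} We claim that there are numbers
$\Lambda_\nu\to\infty$ and integer $n\times(n+2)$ matrices $V_\nu$ such that, as
$\nu\to\infty$,
\begin{itemize}
\item[(a)] $V_\nu t/\Lambda_\nu\to t'$ for every $t\in\Z^{n+2}$;
\item[(b)] $V_\nu^{\mathsf T}\theta V_\nu\to\Theta$ entrywise modulo $2$;
\item[(c)] for every nonzero $t\in\Z^{n+2}$, $V_\nu t\ne0$ for all large $\nu$.
\end{itemize}
Fix $\varepsilon>0$, let $e_1,\dots,e_n$ be the standard basis of $\R^n$, and put
$e_{n+1}=e_{n+2}=0$. Choose the columns $v_a$ of a matrix $V$ independently and
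uniformly among the integer points of the cubes
$\Lambda(e_a+[0,\varepsilon]^n)$. For a nonzero family of integers
$(h_{ab})_{a<b}$ consider
\[
Q=\frac12\sum_{a<b}h_{ab}\,v_a\cdot\theta v_b .
\]
This polynomial has degree at most one in each coordinate of each $v_a$. Pick
$h_{ab}\ne0$ and an irrational entry $\theta_{kl}$. The product $uv$ of the
coordinates $u=(v_a)_k$ and $v=(v_b)_l$ has the irrational coefficient
$\omega=h_{ab}\theta_{kl}/2$ in $Q$. When all other coordinates are fixed, the
average of $e^{2\pi iQ}$ over $u$ is a geometric sum, of modulus at most
\[
\min\Big(1,\frac{C}{\varepsilon\Lambda\,\mathrm{dist}(\omega v+\zeta,\Z)}\Big),
\]
where $\zeta$ does not depend on $u$ and $v$. The multiples of $\omega$ are
equidistributed modulo $1$, so the average of this bound over $v$ tends to $0$ as
$\Lambda\to\infty$, uniformly in $\zeta$. By Weyl's criterion, the vector
$(v_a\cdot\theta v_b)_{a<b}$ becomes equidistributed modulo $2$. The probability
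that $Vt=0$ for some nonzero integer vector with $|t|\le1/\varepsilon$ tends to
$0$. Thus for large $\Lambda$ there is a $V$ with no such relation, for which
each entry of $V^{\mathsf T}\theta V$ is within $\varepsilon$ of the
corresponding entry of $\Theta$ modulo $2$. Taking $\varepsilon=1/\nu$ proves the
claim.

\emph{Step 2. Passage to $\T^{n+2}_\Theta$.} Let $S\subset\Z^{n+2}$ be finite, and
let $g_\nu(t)\to g(t)$ for $t\in S$. Then for $0<q<\infty$,
\[
\lim_{\nu\to\infty}\Big\|\sum_{t\in S}g_\nu(t)U^{V_\nu t}\Big\|_q
=\Big\|\sum_{t\in S}g(t)Z^t\Big\|_q. \tag{$*$}
\]
Indeed, (b) and (c) imply that
$\tau(U^{V_\nu t_1}\cdots U^{V_\nu t_k})\to\tau(Z^{t_1}\cdots Z^{t_k})$ for all
$t_1,\dots,t_k$. So if $G_\nu$ and $G$ denote the two sums in $(*)$, all moments
of $G_\nu^*G_\nu$ converge to those of $G^*G$. These operators are uniformly
bounded, and $(*)$ follows on approximating $u^{q/2}$ uniformly by polynomials on
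a compact interval.

Let $L>0$ with $L^2\notin\Z$. Given polynomials $G_i=\sum_tg_i(t)Z^t$, apply the
hypothesis with $R=\Lambda_\nu L$ to $\sum_tg_i(t)U^{V_\nu t}$. By (a), the
multiplier at the frequencies $V_\nu t_1,\dots,V_\nu t_m$ converges to
\[
\mathfrak m(t_1,\dots,t_m)=
\Big(1-\frac{|t_1'|^2+\dots+|t_m'|^2}{L^2}\Big)_+^\alpha .
\]
This holds also for $\alpha=0$, because $L^2\notin\Z$. By (b), the phases arising
in the products of the unitaries converge to the corresponding phases in
$\T^{n+2}_\Theta$. Applying $(*)$ on both sides, we get
\[
\Big\|\sum_{t_1,\dots,t_m}\mathfrak m(t_1,\dots,t_m)\,
g_1(t_1)Z^{t_1}\cdots g_m(t_m)Z^{t_m}\Big\|_p\le C_0\prod_{i=1}^m\|G_i\|_{p_i}.
\]

\emph{Step 3. Passage to matrices.} We have
$L^\infty(\T^{n+2}_\Theta)=L^\infty(\T^n)\overline\otimes\mathcal A$, where
$\mathcal A$ is generated by two unitaries with $Z_1Z_2=e^{2\pi i/N}Z_2Z_1$.
Step 2 bounds the means $B_L^\alpha$ of the ordinary torus on trigonometric
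polynomials whose coefficients are polynomials in $Z_1^{\pm1},Z_2^{\pm1}$. By
density in $L^2(\mathcal A)$ and \eqref{holder}, the bound persists for arbitrary
coefficients in $\mathcal A$. Let $\Pi$ be the spectral projection of $Z_1$ for
the arc $\{e^{2\pi is}:0\le s<1/N\}$. The projections $Z_2^j\Pi Z_2^{-j}$,
$1\le j\le N$, belong to the rotated arcs, so they are orthogonal and add up to
$1$. Hence the elements $Z_2^j\Pi Z_2^{-l}$, $1\le j,l\le N$, are the matrix units
of a unital copy of $M_N$ in $\mathcal A$. On this copy the trace is a multiple of
the usual one. Because $1/p=\sum_i1/p_i$, the normalization of traces and
measures does not affect the constant. So $B_L^\alpha$ has norm at most $C_0$ on
$M_N$-valued trigonometric polynomials on $\T^n$.

\emph{Step 4. Passage to $\R^n$.} Let $f_i$ be as in Theorem \ref{lower}, and put
\[
f_i^L(x)=\sum_{h\in\Z^n}f_i(Lx+2\pi Lh)
=(2\pi L)^{-n}\sum_{l\in\Z^n}\widehat f_i(l/L)e^{il\cdot x}.
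\]
These are $M_N$-valued trigonometric polynomials. Let $L\to\infty$ with
$L^2\notin\Z$. Since $f_i$ decays rapidly, the $L^{p_i}$ norm of $f_i^L(\cdot/L)$
on $[-\pi L,\pi L]^n$ tends to $\|f_i\|_{p_i}$. For each $x$, the matrix
$B_L^\alpha(f_1^L,\dots,f_m^L)(x/L)$ is a Riemann sum for the Fourier integral
representing $B^\alpha(f_1,\dots,f_m)(x)$, and converges to it. Step 3 and
Fatou's lemma now give \eqref{matrix}.
\end{proof}

\end{document}
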